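# Quantum limit to the line-width in the superradiant crossover regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A laser in the superradiant crossover regime stores its phase in both the atoms and the cavity field, and its line-width can fall far below the single-atom Purcell rate. We determine how far it can fall. For $N$ atoms with individual pumping, decay and dephasing in a lossy cavity, we prove that the coherence time is bounded by the sum of a photonic and an atomic storage time. We also prove a lower bound on the line-width that contains only $N$ and the four dissipation rates. Both results hold at finite $N$, without a mean-field or cumulant approximation, and for arbitrary excitation-conserving interactions. An autonomous, error-corrected laser attains the bounds as $N\to\infty$, so their constants are optimal. For weak atomic decay and dephasing, its line is 5.8 to 11.7 times narrower than the best predicted for the usual laser with the same atoms, cavity and pump.

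## I. Introduction

The line-width of a conventional laser is inversely proportional to the number of stored photons [1]. For $\bar n$ photons and a cavity loss rate $\kappa$, loss alone contributes $\kappa/4\bar n$, which Wiseman identified as the limit for noiseless gain [2]. A superradiant laser stores its phase in the atoms instead [3]. Experiments with strontium have explored the crossover between the two cases [4] and have recently achieved continuous operation [5].

Tieri *et al.* [6] calculated the line-width across the crossover with phase diffusion theory. Debnath, Zhang and Mølmer [7] used second-order mean-field theory and found widths far below the Purcell rate under strong pumping. They suggested that atom-photon entanglement may be involved. Kazakov *et al.* [8] later minimized the width over the operating parameters. Loughlin and Sudhir [9] derived a generalized Schawlow-Townes limit for good and bad cavities, and argued that spin squeezing can surpass it. Much larger gains are possible if the pump or output coupling is itself redesigned [10,11]. These works leave open how narrow the line can be when the reservoirs are those of Ref. [7] but the internal dynamics is arbitrary.

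We answer this question for the full master equation. We derive two bounds that do not depend on the Hamiltonian, and we construct a laser that saturates them. The bounds also cover regimes where steady mean-field lasing is unstable [12].

Our tools come from quantum metrology. The sum of storage times below has the form of the Fisher information bound for frequency estimation under Markovian noise [13], which approximate error correction can attain [14]. Such bounds also limit covariant codes [15], and the related connection between decoherence and Fisher information in the environment is discussed in Ref. [16]. The doubled Hilbert space in our proofs is that of the two-sided master equation [17]. What is new here is the sharp bound on the spectrum of a self-sustained laser, and its attainment without an external phase reference. A recent bound on Liouvillian decay rates [18] concerns the different setting of strong coherent driving.

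Section II defines the class of lasers. Section III bounds the coherence of the steady-state radiation, and Sec. IV determines the optimal line-width. Section V concludes, and the appendices contain the proofs.

## II. Quantum Master Equation

We consider $N$ two-level atoms with decay rate $\gamma>0$, pumping rate $\eta>0$ and dephasing rate $\chi\ge0$, in a cavity with loss rate $\kappa>0$. With $\hbar=1$ and $\mathcal L[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$, the master equation is $\partial_t\rho=\mathcal M\rho$, where

$$
\mathcal M=-i[H,\cdot]+\sum_l\mathcal L[c_l]+\kappa\mathcal L[a]+\sum_{i=1}^N\big(\gamma\mathcal L[\sigma_i^-]+\eta\mathcal L[\sigma_i^+]+\chi\mathcal L[\sigma_i^z]\big). \tag{1}
$$

Let $\hat n=a^\dagger a$, $N_e=\sum_i\sigma_i^+\sigma_i^-$ and $N_g=N-N_e$. The total excitation number is $Q=\hat n+N_e$. The Hamiltonian and the additional jump operators $c_l$ are arbitrary apart from the conditions

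$$
[Q,H]=0,\qquad [Q,c_l]=-s_lc_l,\qquad s_l\ge0. \tag{2}
$$

They may also act on finite auxiliary systems that carry no excitation number. We truncate the cavity at an arbitrarily large photon number, on which none of our bounds depends.

The model of Ref. [7] has no $c_l$, and its Hamiltonian consists of the free energies and the coupling $g\sum_i(a^\dagger\sigma_i^-+a\sigma_i^+)$. Equation (2) also admits inhomogeneous couplings and frequencies, dipole-dipole and Kerr interactions, one-axis twisting, additional collective losses, and excitation-conserving measurement and feedback. It excludes external phase references, additional pumps, and additional modes that store excitations.

Let $\rho$ be a steady state commuting with $Q$, and write $\bar n$, $\bar N_e$ and $\bar N_g$ for its mean populations. The emission spectrum is proportional to the Fourier transform of

$$
g^{(1)}(t)=\mathrm{Tr}\big[a\,e^{\mathcal Mt}(\rho a^\dagger)\big]/\bar n. \tag{3}
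$$

The operator $\rho a^\dagger$ belongs to the invariant sector $[Q,X]=X$. We define the line-width, in angular frequency units, by

$$
\Delta\nu=-2\max\{\mathrm{Re}\,\lambda:\ \mathcal MX=\lambda X,\ [Q,X]=X,\ X\neq0\}. \tag{4}
$$

Every pole of the spectrum therefore has a full width of at least $\Delta\nu$. The atomic rates will often appear in the combinations

$$
A=\eta+4\chi,\qquad B=\gamma+4\chi. \tag{5}
$$

## III. Steady-State Radiation

The phase is conjugate to $Q$, so it is lost as the reservoirs acquire information about $Q$. The rate of cavity emission reveals $\hat n$, while the atomic reservoirs reveal $N_e$. The corresponding storage times are

$$
T_c=\frac{4\bar n}{\kappa},\qquad T_a=\frac{4}{A/\bar N_g+B/\bar N_e}. \tag{6}
$$

**Theorem 1.** *Consider any laser of the form (1), (2) with $\bar n,\bar N_e,\bar N_g>0$. Let $r$ be the largest ratio of standard deviation to mean among $\hat n$, $N_e$ and $N_g$ in the steady state. Then, for all $t\ge0$,*

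$$
|g^{(1)}(t)|\le\exp\Big[-\frac{t}{2(T_c+T_a+2/A)}\Big]+3r. \tag{7}
$$

The proof is given in Appendices A and B. For a laser with macroscopic populations and small relative fluctuations, $r$ and $2/A$ are negligible. The width of a Lorentzian line is then at least $1/(T_c+T_a)$. Dropping $T_a$ recovers the limit of Ref. [2]. Entanglement may help a laser approach Eq. (7), but cannot take it further.

The photon number is itself limited by the pump. Stationarity of $\langle Q\rangle$ gives $\kappa\bar n\le\eta\bar N_g-\gamma\bar N_e$, with equality if there are no additional losses. With $p=\bar N_e/N$, this yields $T_c+T_a\le4N\tau(p)$, where

$$
\tau(p)=\frac{\eta(1-p)-\gamma p}{\kappa^2}+\frac{p(1-p)}{Ap+B(1-p)}. \tag{8}
$$

## IV. Steady-State Spectrum

Theorem 1 is informative when the fluctuations are small. The next result, proved in Appendix C, makes no assumption about the state. Define

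$$
\tau_*=\max_{0\le p\le1}\tau(p),\qquad \Delta_*=\frac1{4N\tau_*}. \tag{9}
$$

**Theorem 2.** *For every $N$ and every laser of the form (1), (2),*

$$
\Delta\nu\ge\frac{\Delta_*}{(1+2\Delta_*^2/\kappa^2)^2}. \tag{10}
$$

At fixed rates, the denominator is $1+O(N^{-2})$. To evaluate $\tau_*$, we write

$$
\tau(p)=\min_{0\le u\le1}\big[(1-p)\tau_g(u)+p\,\tau_e(u)\big],\qquad
\tau_g=\frac{\eta}{\kappa^2}+\frac{u^2}{A},\qquad \tau_e=\frac{(1-u)^2}{B}-\frac{\gamma}{\kappa^2}.
$$

The bracket is linear in $p$ and convex in $u$, so the minimax theorem gives

$$
\tau_*=\min_{0\le u\le1}\max\{\tau_g(u),\tau_e(u)\}. \tag{11}
$$

If $(\eta+\gamma)B\ge\kappa^2$, the minimum is at $u=0$ and $\Delta_*=\kappa^2/4N\eta$. The phase is then best stored entirely in the field. Otherwise $u$ is the root in $(0,1)$ of the quadratic equation $\tau_g=\tau_e$, and the atoms share the storage. Two useful limits are

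$$
\Delta_*\to\frac{(\sqrt A+\sqrt B)^2}{4N}\quad(\kappa\to\infty),\qquad\quad
\Delta_*\to\frac{\eta\kappa^2}{4N(\kappa^2+\eta^2)}\quad(\gamma,\chi\to0). \tag{12}
$$

The bounds can be reached at every operating point with a macroscopic output.

**Theorem 3.** *Fix the four rates and $0<p<\eta/(\eta+\gamma)$, and let $T=4N\tau(p)$. Take the model of Ref. [7] with atoms and cavity resonant at frequency $\omega$, and with any $g$. One can add $N$ auxiliary qubits and jump operators commuting with $Q$ such that, as $N\to\infty$,*

$$
\bar N_e/N\to p,\qquad r\to0,\qquad T\Delta\nu\to1,\qquad e^{i\omega sT}g^{(1)}(sT)\to e^{-s/2}\quad(s>0).
$$

Asymptotically, the whole output thus lies in one Lorentzian line that saturates Eq. (7). The construction is given in Appendix D. The auxiliary qubits flag which atom has been pumped or has decayed, and fast dissipation returns the system to a ladder with one state for each value of $Q$.

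A fraction $\vartheta$ of each step on the ladder is stored in the atoms and the rest in the field. The resulting width is $\vartheta^2/T_a+(1-\vartheta)^2/T_c$, which has the minimum $1/(T_c+T_a)$.

For $\eta\ge\gamma$, both terms of Eq. (8) decrease for $p>1/2$. Hence $\tau_*$ is the supremum of $\tau(p)$ over the range allowed in Theorem 3. Theorems 2 and 3 together give our main result:

$$
\boxed{\ \lim_{N\to\infty}\ N\inf\Delta\nu=\frac1{4\tau_*}\ }\qquad(\eta\ge\gamma), \tag{13}
$$

where the infimum runs over all lasers of the form (1), (2) with the given rates.

We now compare with the usual laser. Its phase diffusion width [6], Eq. (3) of Ref. [7], reduces for $\gamma,\chi\to0$ to

$$
\Delta\nu_{\rm usual}=\frac{1+z}{2z(1-z)}\,\frac{\eta\kappa^2}{N(\kappa+\eta)^2},\qquad z=\frac{\eta\kappa}{4Ng^2}.
$$

The best coupling has $z=\sqrt2-1$, and then

$$
\frac{\Delta\nu_{\rm usual}}{\Delta_*}=(6+4\sqrt2)\,\frac{\kappa^2+\eta^2}{(\kappa+\eta)^2}. \tag{14}
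$$

This ratio is about $5.8$ at $\eta=\kappa$ and approaches $11.7$ on either side of the crossover. The laser of Theorem 3 realizes this improvement. No spin squeezing or other interaction in our class can give more.

For the strontium-88 parameters of Ref. [7], $N=10^5$, $\kappa=2\pi\times160$ kHz and $\gamma=2\pi\times7.5$ kHz, with $\chi=0$, Eq. (11) gives:

| Pumping rate $\eta/2\pi$ | Limit $\Delta_*/2\pi$ |
|---|---|
| 23.87 kHz | 0.14 Hz |
| 10 MHz | 6.4 mHz |

At the stronger pumping, $1/T_a\ge\eta/4N=2\pi\times25$ Hz in any state. By Theorem 1, a sub-hertz line with small $r$ must therefore owe nearly all of its storage time to the photons. This supports the role that Ref. [7] assigned to the cavity field.

Finally, $\kappa\bar n\le\eta N$ and $\tau_*\le\eta/\kappa^2+1/\eta$. For $\Delta_*\ll\kappa$, the coherence $4\kappa\bar n/\Delta\nu$ used in Refs. [10,11] is thus at most $16N^2(1+\eta^2/\kappa^2)$ to leading order. The $N^{8/3}$ scaling found with collective pumping in a bad cavity [11] is out of reach with individual pumping.

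## V. Conclusions

We have determined the optimal large-$N$ line-width of an individually pumped laser throughout the superradiant crossover. The photonic and atomic storage times add, and their sum limits the coherence for every excitation-conserving interaction. The bounds hold at finite atom number, and an autonomous laser attains them asymptotically.

That laser uses noiseless auxiliary qubits and fast many-body dissipation, so it establishes the limit without being a practical design. How much of the factor in Eq. (14) can be gained with few-body interactions remains open.

## Appendix A: Two-Sided Master Equation

We write $\|\cdot\|_1$ for the trace norm.

**Lemma.** *For real $\alpha,\beta,\delta$, let*

$$
D=\alpha\hat n+\beta N_e-\delta N_g,\qquad Y=\frac{\alpha^2}{\kappa}\hat n+\frac{\beta^2}{B}N_e+\frac{\delta^2}{A}N_g.
$$

*Then $\mathcal B=\mathcal M+[D,\cdot]-\{Y,\cdot\}$ satisfies $\|e^{\mathcal Bt}X\|_1\le\|X\|_1$ for all $X$ and $t\ge0$. The same holds for $\mathcal B-\{S,\cdot\}$ with any $S\ge0$.*

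*Proof.* We construct a Lindblad equation for $2\times2$ block matrices. The operators $H$ and $c_l$ act identically on both blocks. Each remaining jump operator $L$ is replaced by the pair

$$
\mathrm{diag}(L+K,\,L-K),\qquad \mathrm{diag}(K,K).
$$

Here $K=hL+h_0$ with $h,h_0$ real, and $h_0=0$ unless $L$ is Hermitian. Expanding the two dissipators shows that their action on the upper right block $X$ is

$$
\mathcal L[L]X-[hL^\dagger L+2h_0L,\,X]-\{K^\dagger K,X\}. \tag{A1}
$$

With $P_e$ and $P_g$ the projectors of the atom concerned, we choose:

| $L$ | $K$ | Contribution to $D$ | Contribution to $Y$ |
|---|---|---|---|
| $\sqrt\kappa\,a$ | $-\alpha L/\kappa$ | $\alpha\hat n$ | $\alpha^2\hat n/\kappa$ |
| $\sqrt\gamma\,\sigma^-$ | $-\beta L/B$ | $\gamma\beta P_e/B$ | $\gamma\beta^2P_e/B^2$ |
| $\sqrt\eta\,\sigma^+$ | $\delta L/A$ | $-\eta\delta P_g/A$ | $\eta\delta^2P_g/A^2$ |
| $\sqrt\chi\,\sigma^z$ | $-2\sqrt\chi\,(\beta P_e/B+\delta P_g/A)$ | $4\chi(\beta P_e/B-\delta P_g/A)$ | $4\chi(\beta^2P_e/B^2+\delta^2P_g/A^2)$ |

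Constants in $D$ are irrelevant. By Eq. (5), the contributions add up to $D$ and $Y$, so the upper right block evolves under $\mathcal B$.

Lindblad evolution contracts the trace norm of Hermitian operators. We apply this to $\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix}$, whose norm is $2\|X\|_1$. The last claim follows from the Trotter formula, since $X\mapsto e^{-St}Xe^{-St}$ is also a contraction. ∎

## Appendix B: Bound on the First-Order Coherence

We first note a Cauchy-Schwarz inequality. For any $F$, the block matrix with rows $(\rho,\ \rho F^\dagger)$ and $(F\rho,\ F\rho F^\dagger)$ is positive. It remains positive when $e^{\mathcal Mt}$ acts on each block. Hence $e^{\mathcal Mt}(\rho F^\dagger)=\rho^{1/2}C\rho'^{1/2}$, with $\|C\|\le1$, $\rho'\geq0$ and $\mathrm{Tr}\rho'=\langle F^\dagger F\rangle$. For any $G$, it follows that

$$
\|G\,e^{\mathcal Mt}(\rho F^\dagger)\|_1\le\sqrt{\langle G^\dagger G\rangle\langle F^\dagger F\rangle}. \tag{B1}
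$$

Write $a=E\sqrt{\hat n}$, with $E=\sum_{n\ge1}|n-1\rangle\langle n|$. The operator $F=a/\sqrt{\bar n}-E$ obeys

$$
\langle F^\dagger F\rangle\le\big\langle(\sqrt{\hat n/\bar n}-1)^2\big\rangle\le\big\langle(\hat n/\bar n-1)^2\big\rangle\le r^2.
$$

We replace each of the two factors $a/\sqrt{\bar n}$ in Eq. (3) by $E$ in turn. Equation (B1) gives

$$
|g^{(1)}(t)|\le\|X(t)\|_1+2r,\qquad X(t)=e^{\mathcal Mt}(\rho E^\dagger). \tag{B2}
$$

Choose $u\in[0,1]$ to minimize $u^2\bar N_g/A+(1-u)^2\bar N_e/B$. The minimum is $T_a/4$. Set

$$
\epsilon_0=\frac1{T_c+T_a+2/A},\qquad\delta=u\epsilon_0,\qquad\epsilon=\epsilon_0-\frac{\delta^2}{A}>0,
$$

and let $\alpha,\beta\ge0$ solve

$$
\alpha+\alpha^2/\kappa=\epsilon,\qquad\beta+\beta^2/B=(1-u)\epsilon_0.
$$

Then $D+Y=\epsilon Q+\text{const}$. Since $[Q,X]=X$,

$$
\mathcal BX=\mathcal MX+[D+Y,X]-2YX=\mathcal MX+\epsilon X-2YX.
$$

With $\Lambda=\epsilon-2\langle Y\rangle$, the equation of motion becomes

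$$
\dot X=(\mathcal B-\Lambda)X+2(Y-\langle Y\rangle)X. \tag{B3}
$$

Because $\alpha\le\epsilon_0$ and $\beta\le(1-u)\epsilon_0$, we have $\langle Y\rangle\le\epsilon_0^2(T_c+T_a)/4$. Therefore

$$
\Lambda\ge\epsilon_0-\epsilon_0^2\Big(\frac1A+\frac{T_c+T_a}2\Big)=\frac{\epsilon_0}2.
$$

By the triangle inequality, the standard deviation of $Y$ is at most $r\langle Y\rangle\le r\epsilon_0/4$. By Eq. (B1), this also bounds $\|(Y-\langle Y\rangle)X(t)\|_1$ at all times. Integrating Eq. (B3), and using the lemma and $\|X(0)\|_1\le1$, we obtain

$$
\|X(t)\|_1\le e^{-\Lambda t}+\frac2\Lambda\,\frac{r\epsilon_0}4\le e^{-\epsilon_0t/2}+r.
$$

Together with Eq. (B2), this proves Theorem 1. ∎

## Appendix C: Bound on the Line-Width

Let $w>1$ solve $w^2(w-1)=2\Delta_*^2/\kappa^2$, and set $\epsilon=\Delta_*/w^2$. Then

$$
w-1=2\epsilon^2w^2/\kappa^2,\qquad w\le1+2\Delta_*^2/\kappa^2. \tag{C1}
$$

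For a solution $X(t)$ in the sector $[Q,X]=X$, define $\tilde X=w^QX$. If a jump operator changes $Q$ by $s$, its term $LXL^\dagger$ acquires a factor $w^s$. Thus

$$
\partial_t\tilde X=\mathcal M_w\tilde X+\tfrac12\{\Phi,\tilde X\}.
$$

Here $\mathcal M_w$ has the form (1), with rates $\kappa/w$, $\gamma/w$, $\eta w$, $\chi$ and operators $w^{-s_l/2}c_l$, and

$$
\Phi=\eta(w-1)N_g-(1-w^{-1})(\kappa\hat n+\gamma N_e)-\sum_l(1-w^{-s_l})c_l^\dagger c_l.
$$

Let $u$ be the minimizer in Eq. (11). We apply the lemma to $\mathcal M_w$ with $\alpha=\epsilon$, $\beta=(1-u)\epsilon$ and $\delta=u\epsilon$. Then $D=\epsilon Q+\text{const}$, so

$$
\partial_t\tilde X=(\mathcal B-\epsilon)\tilde X+\{Y+\Phi/2,\tilde X\}. \tag{C2}
$$

We bound $Y+\Phi/2$ term by term using Eq. (C1). The $c_l$ terms are nonpositive, and the coefficient of $\hat n$ is $\epsilon^2w/\kappa-\kappa(1-w^{-1})/2=0$. The coefficients of $N_g$ and $N_e$ obey

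$$
\frac{\epsilon^2u^2}{\eta w+4\chi}+\frac{\eta(w-1)}2\le\epsilon^2w^2\tau_g(u),
$$

$$
\frac{\epsilon^2(1-u)^2}{\gamma/w+4\chi}-\frac{\gamma(1-w^{-1})}2\le\epsilon^2w\,\tau_e(u).
$$

Both are at most $\epsilon^2w^2\tau_*$. Hence $Y+\Phi/2\le N\epsilon^2w^2\tau_*=\epsilon/4$.

The generator in Eq. (C2) is therefore $\mathcal B-\{S,\cdot\}-\epsilon/2$, with $S=\epsilon/4-Y-\Phi/2\ge0$. The lemma gives

$$
\|w^QX(t)\|_1\le e^{-\epsilon t/2}\,\|w^QX(0)\|_1. \tag{C3}
$$

Applied to an eigenoperator, this shows that $\Delta\nu\ge\Delta_*/w^2$. Theorem 2 follows from Eq. (C1). ∎

## Appendix D: Equations for the Optimal Laser

Throughout this appendix $N$ is large, and $c,c',c_1,c_2$ are positive constants independent of $N$. We work in the frame rotating at $\omega$.

### 1. Ladder states

Define the operating point

$$
m_*=pN,\qquad n_*=\frac{\eta(N-m_*)-\gamma m_*}{\kappa},\qquad q_0=m_*+n_*,
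$$

and take the photon cutoff to be at least $2q_0$. Evaluate $T_c$ and $T_a$ at these populations, so that $T=T_c+T_a$. Set $\vartheta=T_a/T\in(0,1)$, and let $m_0$ be the integer nearest to $m_*-\vartheta n_*/(1-\vartheta)$.

Pair each atom with an auxiliary qubit, and call the pair states $|e,1\rangle$ and $|g,0\rangle$ *matched*. Let $|m\rangle$ be the symmetric Dicke state of $N$ matched pairs with $m$ excited atoms. For integers $q$ in the window $I=\{q:|q-q_0|\le N^{2/3}\}$, define the normalized states

$$
|\psi_q\rangle\propto\sum_{m=\max(0,m_0)}^{\min(N,q)}\left[\frac{\vartheta^{m-m_0}(1-\vartheta)^{q-m}}{(m-m_0)!\,(q-m)!}\right]^{1/2}|m\rangle\otimes|q-m\rangle_{\rm cav}. \tag{D1}
$$

Let $m_q$ and $W_q^2$ be the mean and variance of $N_e$ in $|\psi_q\rangle$, and let $n_q=q-m_q$. Whenever $q,q-1\in I$, Eq. (D1) gives exactly

$$
a|\psi_q\rangle=\sqrt{n_q}\,|\psi_{q-1}\rangle.
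$$

The distribution of $m-m_0$ is binomial, conditioned on $0\le m\le N$. By Hoeffding's inequality, this conditioning removes a probability of at most $e^{-cN}$. Up to exponentially small terms,

$$
m_q=m_0+\vartheta(q-m_0),\qquad W_q^2=\vartheta(1-\vartheta)(q-m_0). \tag{D2}
$$

In particular, $m_q=m_*+\vartheta(q-q_0)+O(1)$, and $W_q^2$ is of order $N$.

For $q\notin I$, let $|\psi_q\rangle$ be any state with definite populations $m_q+n_q=q$ such that $m_q-m_*$ and $n_q-n_*$ do not have opposite signs.

### 2. Recovery

Introduce $Z_j=N^{-1/2}\sum_le^{2\pi ijl/N}\sigma_l^z$ for $0\le j<N$, so that $\sum_l\mathcal L[\sigma^z_l]=\sum_j\mathcal L[Z_j]$. For $q\in I$, consider the following vectors in the sector $Q=q$:

$$
|\psi_q\rangle,\quad(N_e-m_q)|\psi_q\rangle,\quad Z_j|\psi_q\rangle\ \ (j\ne0),\quad\sigma_i^+|\psi_{q-1}\rangle,\quad\sigma_i^-|\psi_{q+1}\rangle.
$$

The last two types are omitted when their source state lies outside $I$.

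These vectors are mutually orthogonal. The first two are symmetric and orthogonal by the definition of $m_q$. The $Z_j|\psi_q\rangle$ have distinct nonzero momenta under cyclic permutation of the pairs. Each remaining vector has a single mismatched pair, which identifies both $i$ and the direction of the jump.

Normalize the vectors and denote them by $|q,\mu\rangle$, where $\mu$ labels the type and the index $i$ or $j$. Define the channel $\mathcal R$ by the Kraus operators

$$
R_\mu=\sum_{q\in I}|\psi_q\rangle\langle q,\mu|,
$$

together with separate operators $|\psi_q\rangle\langle v|$. Here $v$ runs over an orthonormal basis of the remainder of sector $q$, which is the whole sector if $q\notin I$.

All these operators commute with $Q$, and $\mathcal R^2=\mathcal R$. The range of $\mathcal R$ is spanned by the projectors $|\psi_q\rangle\langle\psi_q|$ and the coherences $|\psi_q\rangle\langle\psi_{q'}|$ with $q,q'\in I$. We take the Kraus operators, multiplied by $\sqrt\Omega$, as the $c_l$. Then

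$$
\mathcal M=\mathcal M_0+\Omega(\mathcal R-1),
$$

where $\mathcal M_0$ is the original laser.

We use standard finite-dimensional perturbation theory for $\Omega\to\infty$ at fixed $N$ [19]:

- The propagator tends to $e^{t\mathcal R\mathcal M_0}\mathcal R$, uniformly on compact subsets of $t>0$.
- The eigenvalues tend to those of $\mathcal R\mathcal M_0$ on the range of $\mathcal R$, or have real parts tending to $-\infty$.
- Limits of steady states are steady states of this reduced generator.

It therefore suffices to prove Theorem 3 for the reduced generator. One then chooses $\Omega$ large enough for each $N$, with the propagator controlled on $1\le\kappa t\le N^2$.

### 3. Populations

The ladder populations follow a birth-death chain with upward rate $\eta(N-m_q)$ and downward rate $\gamma m_q+\kappa n_q$. The state $q=0$ is accessible from all others, so there is a unique steady distribution $\pi_q$.

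The difference between the two rates is

$$
-(\eta+\gamma)(m_q-m_*)-\kappa(n_q-n_*).
$$

This drift points towards $q_0$ with strength at least $c|q-q_0|-O(1)$. The sum of the rates is $O(N+|q-q_0|)$.

Let $\mathcal G$ be the backward generator of the chain, and let $V=\cosh\xi$ with $\xi=(q-q_0)/\sqrt N$. The addition formula for $\cosh$ gives

$$
\mathcal GV\le-c|\xi|\sinh|\xi|+c'\big(1+|\xi|/\sqrt N\big)\cosh\xi\le c_1-c_2V. \tag{D3}
$$

Hence $\sum_q\pi_qV(q)\le c_1/c_2$. Combining this with Eq. (D2), we find $\bar N_e/N\to p$, $\bar n/n_*\to1$ and $r=O(N^{-1/2})$.

### 4. Coherences

The sector $[Q,X]=X$ of the reduced generator is spanned by $X_q=|\psi_q\rangle\langle\psi_{q-1}|$, with $q\in J=\{q:q,q-1\in I\}$. The Hamiltonian contributes only through $\langle\psi_q|H|\psi_q\rangle$. This vanishes, because the coupling $g$ creates a mismatched pair.

After recovery, $\sigma_i^+$ and $\sigma_i^-$ move $|\psi_q\rangle$ one step along the ladder, with amplitudes $\sqrt{1-m_q/N}$ and $\sqrt{m_q/N}$ respectively.

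For dephasing, set $z_q=2m_q/N-1$ and $y_q=2W_q/N$, and define the unit vector

$$
\mathbf e_q=\Big(z_q,\ y_q,\ \sqrt{1-z_q^2-y_q^2}\Big).
$$

The operator $Z_0$ gives the two amplitudes $\sqrt Nz_q$ and $\sqrt Ny_q$. By permutation symmetry and $\sum_jZ_j^\dagger Z_j=N$, each other $Z_j$ gives $[N(1-z_q^2-y_q^2)/(N-1)]^{1/2}$. Dephasing thus contributes $\chi N(\mathbf e_q\cdot\mathbf e_{q-1}-1)X_q$.

Collecting all terms, and setting $X_q=0$ outside $J$, we obtain

$$
\mathcal R\mathcal M_0X_q=b_qX_{q+1}+d_qX_{q-1}-(b_q+d_q+k_q)X_q, \tag{D4}
$$

where

$$
b_q=\eta\sqrt{(N-m_q)(N-m_{q-1})},\qquad d_q=\gamma\sqrt{m_qm_{q-1}}+\kappa\sqrt{n_qn_{q-1}},
$$

$$
\begin{aligned}
2k_q={}&\eta\big(\sqrt{N-m_q}-\sqrt{N-m_{q-1}}\big)^2+\gamma\big(\sqrt{m_q}-\sqrt{m_{q-1}}\big)^2\\
&+\kappa\big(\sqrt{n_q}-\sqrt{n_{q-1}}\big)^2+\chi N|\mathbf e_q-\mathbf e_{q-1}|^2.
\end{aligned}
$$

By Eq. (D2), one step changes $m_q$ by $\vartheta$, $n_q$ by $1-\vartheta$, $y_q$ by $O(N^{-3/2})$ and $y_q^2$ by $O(N^{-2})$. Uniformly on $J$, we therefore have $|\mathbf e_q-\mathbf e_{q-1}|^2=(1+o(1))\vartheta^2/[N^2p(1-p)]$, and

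$$
2k_q=(1+o(1))\left[\frac{\vartheta^2}4\Big(\frac A{N-m_*}+\frac B{m_*}\Big)+\frac{\kappa(1-\vartheta)^2}{4n_*}\right]=\frac{1+o(1)}T. \tag{D5}
$$

### 5. Line shape

Equation (D4) describes a birth-death chain that is killed at rate $k_q$ and on leaving $J$. Let $\mathcal K$ be its backward generator, so that $e^{t\mathcal K}$ preserves positivity. Let $k_-$ and $k_+$ be the minimum and maximum of $k_q$ on $J$. Since $\mathcal K1\le-k_-$, we have $e^{t\mathcal K}1\le e^{-k_-t}$.

For a lower bound, take

$$
f=\max\{0,\,1-V/V_0\},\qquad V_0=\cosh(N^{1/6}/2),
$$

which vanishes outside $J$. The rates $b_q$ and $d_q$ differ from the population rates by $O(1)$, so they also satisfy Eq. (D3) after adjusting the constants.

Where $f=0$, we have $\mathcal Kf\ge0$. Where $f>0$,

$$
\mathcal Kf\ge(c_2V-c_1)/V_0-k_+f.
$$

The first term is negative only if $V<c_1/c_2$, and there $f\ge1/2$. Hence $\mathcal Kf\ge-k'f$ on $J$, with $k'=k_++2c_1/V_0$. It follows that

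$$
e^{-k't}f\le e^{t\mathcal K}1\le e^{-k_-t}. \tag{D6}
$$

The largest real part of an eigenvalue thus lies between $-k'$ and $-k_-$. Both $2Tk'$ and $2Tk_-$ tend to one by Eq. (D5), so $T\Delta\nu\to1$.

Finally,

$$
g^{(1)}(t)=\frac1{\bar n}\sum_{q\in J}\pi_q\sqrt{n_q}\,\big(e^{t\mathcal K}\sqrt n\big)(q).
$$

On $J$, $n_q/\bar n\to1$ uniformly, and $\sum_q\pi_qf(q)\ge1-c_1/(c_2V_0)\to1$. Equation (D6) then gives $g^{(1)}(sT)\to e^{-s/2}$, which completes the proof of Theorem 3. ∎
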